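\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dCE}{d_{\mathrm{CE}}}

\title[Formality for Exterior and Clifford Algebras]{The First Obstruction to Formality for Hochschild Cochains of Exterior and Clifford Algebras}
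\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Wong's conjecture that the differential graded Lie algebra of Hochschild cochains of the exterior algebra on an odd number $N$ of generators is not formal. The first obstruction has arity exactly $N+2$, and we determine it by an explicit formula in iterated Schouten brackets of Laurent polyvector fields. More generally, Hochschild cochains of the Clifford algebra of a quadratic form in $N$ variables, with radical of dimension $d$, are formal if and only if $N$ is even or $d=0$. In the remaining cases the first obstruction has arity $d+2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The shifted Hochschild complex $C^*(A)(1)$ of an associative algebra $A$ is a differential graded (dg) Lie algebra. Over a field $\kk$ of characteristic $0$, Kontsevich \cite{Kont} proved that it is formal when $A$ is a polynomial algebra. Formality fails for other natural examples, such as free algebras on at least two generators \cite{BEGM}. The exterior algebra $\Ext V$, regarded as an ungraded algebra, exhibits both behaviors.

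Wong \cite{Wong} identified the even-weight part of $HH^*(\Ext V)$ with the even-weight polyvector fields on an odd affine space. The odd-weight part vanishes if $N=\dim V$ is even, and it is spanned by a volume element $\omega\in\Ext^NV$ if $N$ is odd. Using the graded version of Kontsevich's theorem \cite{CF}, he deduced formality for even $N$. For $N=1$ he disproved formality by a triple Massey product, and he conjectured that the statement and its proof extend to all odd $N$ \cite[\S6]{Wong}. To our knowledge, $N=1$ has remained the only known case. It is, for example, the non-formal algebra quoted in the recent work \cite{LLM}.

Say that a dg Lie algebra is \emph{formal through arity $n$} if it has a minimal $L_\infty$ model whose brackets $l_k$ vanish for $3\le k\le n$. In \S\ref{module} and \S\ref{clifford} we prove the conjecture, together with the exact arity at which formality fails:

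\begin{mainthm}\label{A}
If $N=\dim V$ is odd, then $C^*(\Ext V)(1)$ is formal through arity $N+1$ but not through arity $N+2$. Consequently, $C^*(\Ext V)(1)$ is formal if and only if $N$ is even.
\end{mainthm}

In particular, the ternary obstruction vanishes for $N\ge3$, and no obstruction of bounded arity works in all odd dimensions.

The obstruction can be written down. Let $x_1,\dots,x_N$ be a basis of $V$ and $y_1,\dots,y_N$ the dual basis. Polyvector fields are polynomials in the anticommuting variables $x_k$ and the commuting variables $y_k$. Write $\ft$ for the Lie algebra of those of even total degree. The Schouten bracket extends to Laurent polynomials in the $y_k$. Let $P_i$ be the projection onto the span of the monomials in which $y_1,\dots,y_i$ have nonnegative exponents and $y_{i+1},\dots,y_N$ have negative exponents. Put
\begin{equation}\label{S}
\Delta=\sum_{k=1}^N\frac{\partial^2}{\partial x_k\partial y_k},\qquad
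S=\Delta\Big(\frac{x_1\cdots x_N}{y_1\cdots y_N}\Big),
\end{equation}
and for $\alpha_1,\dots,\alpha_N\in\ft$ define
\begin{equation}\label{Theta}
\Theta(\omega,\omega,\alpha_1,\dots,\alpha_N)=\sum_{\sigma\in S_N}\chi(\sigma)\,
P_N\big[\cdots P_2[P_1[S,\alpha_{\sigma(1)}],\alpha_{\sigma(2)}]\cdots,\alpha_{\sigma(N)}\big],
\end{equation}
where $\chi(\sigma)$ is the signature times the Koszul sign. In \S\ref{bracket} we prove:

\begin{mainthm}\label{B}
For $N$ odd, $C^*(\Ext V)(1)$ has a $GL(V)$-invariant minimal model on $\ft\oplus\kk\omega$, with $l_2$ the Gerstenhaber bracket, such that:
\begin{enumerate}
\item every $l_k$ with $k\ge3$ vanishes on tuples containing at most one $\omega$;
\item $l_k=0$ for $3\le k\le N+1$;
\item $l_{N+2}$ vanishes unless exactly two arguments are $\omega$, and on such tuples it is the $GL(V)$-invariant component of $\Theta$.
\end{enumerate}
\end{mainthm}

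For $N=1$ this is the whole minimal model. For $N\ge3$ we do not compute the brackets of arity greater than $N+2$ on tuples containing several copies of $\omega$.

Different dimensions are related by deforming $\Ext V$ to a Clifford algebra. This reduces the conjecture to the dual numbers, and it also decides formality for every Clifford algebra, again regarded as ungraded:

\begin{mainthm}\label{C}
Let $q$ be a quadratic form on $V$ whose radical has dimension $d$. If $N$ is even or $d=0$, then $C^*(\Cl(V,q))(1)$ is formal. Otherwise it is formal through arity $d+1$ but not through arity $d+2$.
\end{mainthm}

Several of our tools come from earlier work. The obstruction theory in \S\ref{prelim} is standard; see \cite{Kaledin}, \cite{Manetti}, \cite{Saleh}. The integrals in \S\ref{module} modify those of Kontsevich. They use a distinguished interior point as in Shoikhet \cite{Shoikhet}, integration by parts and tadpole forms as in Felder--Shoikhet \cite{FS} and Willwacher--Calaque \cite{WC}, and the branched cover familiar from twist fields in orbifold field theory \cite{DFMS}. The class $\omega$ behaves like the generator of a twisted sector, and \eqref{Theta} should be compared with the Hessian-type formulas for products of such generators in \cite{BTW} and \cite{Shklyarov}.

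\section{Preliminaries}\label{prelim}

The field $\kk$ has characteristic $0$, and an $L_\infty$ bracket $l_k$ has degree $2-k$. We use homotopy transfer and the uniqueness of minimal models up to $L_\infty$ isomorphism \cite[Ch.~10]{LV}.

\subsection{Cohomology of the exterior algebra}

Let $\fg\subset C^*(\Ext V)(1)$ be the quasi-isomorphic dg Lie subalgebra of normalized cochains. It is finite dimensional in each degree and carries an action of $GL(V)$. The scalar matrices define the weight grading, in which $V$ has weight $1$, and we write $\fg=\fg_{\mathrm{even}}\oplus\fg_{\mathrm{odd}}$ according to the parity of the weight.

Let $T=\Ext V\otimes\Sym V^\vee$. A monomial of degree $t$ in the $x_k$ and degree $s$ in the $y_k$ has weight $t-s$ and Lie degree $s-1$. For $\alpha$ of $x$-degree $t$, the Schouten bracket is
\[
[\alpha,\beta]=\sum_k\Big(\frac{\partial\alpha}{\partial y_k}\frac{\partial\beta}{\partial x_k}+(-1)^t\frac{\partial\alpha}{\partial x_k}\frac{\partial\beta}{\partial y_k}\Big).
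\]
The operator $\Delta$ is a square-zero odd derivation of this bracket. Let $\ft=\ft(V)$ be the even-weight part of $T$, and let $\tr(\alpha)$ be the constant term of $\Delta\alpha$. For $V$ of any dimension $N\ge1$, define
\[
\fh=\fh(V)=\ft\oplus\kk\omega,\qquad [\alpha,\omega]=\tr(\alpha)\omega,\qquad[\omega,\omega]=0,
\]
where $\omega$ has degree $-1$ and spans a copy of $\det V$. In a tuple of elements of $\fh$, each entry is understood to be either $\omega$ or a homogeneous element of $\ft$.

By \cite[Theorem B and \S5]{Wong}, the graded Lie algebra $H=H^*(\fg)$ is $\ft$ for even $N$ and $\fh$ for odd $N$. Here $\omega$ is represented by the $0$-cochain $x_1\cdots x_N$, and elements of $\ft$ by their Hochschild--Kostant--Rosenberg (HKR) cocycles, with $y_k$ acting as $\partial/\partial x_k$.

\subsection{Minimal models}

A cochain on a graded Lie algebra will mean a graded antisymmetric multilinear operation on it. We write $\dCE$ for the Chevalley--Eilenberg differential, which is the bracket with $l_2$ when cochains are viewed as coderivations.

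\begin{lem}\label{obstruction}
Let $n\ge3$, and let $l$ be a minimal model of a dg Lie algebra with $l_k=0$ for $3\le k<n$. Then $l_n$ is a cocycle, and the dg Lie algebra is formal through arity $n$ if and only if $l_n$ is a coboundary.
\end{lem}

\begin{proof}
The $L_\infty$ relation of arity $n+1$ reads $\dCE l_n=0$. If $l_n=\dCE X$, conjugation by $\exp(\pm X)$ removes $l_n$ and preserves the lower brackets.

Conversely, suppose $l$ is isomorphic to a structure with no brackets in arities $3,\dots,n$. After absorbing its linear part, the isomorphism is $\exp X$, where $X=X_2+X_3+\cdots$ and $X_j$ has arity $j$. So $l$ agrees with $e^{\operatorname{ad}X}l_2$ through arity $n$. The lowest term of $e^{\operatorname{ad}X}l_2-l_2$, if any, is the first nonzero $[X_j,l_2]$, which has arity $j+1$. Hence $l_n=[X_{n-1},l_2]$.
\end{proof}

\subsection{Invariant cochains}\label{invariant}

Besides the cochains on $\fh$, we use the Chevalley--Eilenberg complex
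\[
E^*=C^*_{\mathrm{CE}}\big(\ft,\Hom(\kk\omega\otimes\kk\omega,\ft)\big),
\]
writing the values of $c\in E^r$ as $c(\omega,\omega,\alpha_1,\dots,\alpha_r)$.

In these complexes, the cochains of a given arity and degree form a product of finite dimensional rational $GL(V)$-modules, and each component of $\dCE c$ involves finitely many components of $c$. Thus the componentwise projection $c\mapsto\bar c$ onto invariants commutes with $\dCE$. If $c$ is a cocycle, then $c-\bar c$ is a coboundary. Indeed, $\mathfrak{gl}(V)$ is the span of the $x_iy_j$ in $\ft$, so by Cartan's formula its Casimir operator sends cocycles to coboundaries, and this operator is invertible on the kernel of the projection.

The following observation is the source of the number $N+2$.

\begin{lem}\label{hook}
Let $M$ be a direct sum of modules $\Ext^tV\otimes\Sym^sV^\vee$. If $a\ge2$ and $r<N$, then every $GL(V)$-equivariant map $(\kk\omega)^{\otimes a}\otimes\ft^{\otimes r}\to M$ is zero.
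\end{lem}

\begin{proof}
A homogeneous component of such a map amounts to an equivariant map
\[
(\det V)^{\otimes a}\otimes\Sym^sV\otimes\bigotimes_{i=1}^r\Ext^{t_i}V\longrightarrow\Ext^tV\otimes\bigotimes_{i=1}^r\Sym^{s_i}V.
\]
Every Young diagram occurring on the left has at least two boxes in row $N$. By Pieri's rules, a product of $r$ symmetric powers contains only diagrams with at most $r$ rows, and tensoring with $\Ext^tV$ adds at most one box to each row. So every diagram on the right has at most one box in row $N$.
\end{proof}

To detect nonzero classes, let $c$ be a cochain on $\fh$ of arity $N+2$ and degree $-N$, or an element of $E^N$ of that degree. For $i\ge1$ put $\xi_i=x_Ny_N^{2i+1}$ and
\[
\tau_i(c)=\text{the coefficient of }y_N^{2i-2}\text{ in }c(\omega,\omega,y_1^2,\dots,y_{N-1}^2,\xi_i).
\]

\begin{lem}\label{test}
In either complex, the functionals $\tau_i$ vanish on coboundaries.
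\end{lem}

\begin{proof}
The arguments in the definition of $\tau_i$ commute pairwise. So the value of $\dCE X$ on them is a signed sum of brackets of one argument with a value of $X$. Brackets with $\omega$ lie in $\kk\omega$, and brackets with $y_j^2$ are divisible by $y_j$. The remaining term involves $X(\omega,\omega,y_1^2,\dots,y_{N-1}^2)$, which has degree $-3$ and is therefore zero.
\end{proof}

\section{Formality of the odd-weight module}\label{module}

Let $\fg^\flat=\fg_{\mathrm{even}}\ltimes\fg_{\mathrm{odd}}$ be the dg Lie algebra obtained from $\fg$ by setting the bracket of any two odd-weight cochains equal to zero. Its cohomology is again $H$. We show that $\fg^\flat$ is formal. Until Corollary \ref{adapted}, take $\kk=\mathbb R$ and $A=\Ext V$. For this purpose we may use unnormalized cochains.

\subsection{The Stokes argument}

Let $\overline C_{r,m}$ be Kontsevich's compactified space of $r$ points in the upper half-plane and $m$ ordered real points, modulo real translations and dilations. It has two kinds of faces of codimension one. On an \emph{interior face}, $k\ge2$ interior points collide, and the face fibers over $\overline C_{r-k+1,m}$ with fiber the configuration space $\overline C_k$ of the cluster. On a \emph{real face}, a cluster collapses to a real point $*$.

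Suppose that to tuples $\alpha=(\alpha_1,\dots,\alpha_r)$ in $H$ we assign closed forms $K(\alpha)$ on the spaces $\overline C_{r,m}$, of degree $\sum(\deg\alpha_i+1)$ and with values in $\Hom(A^{\otimes m},A)$. We require $K$ to be multilinear, graded symmetric for the degrees $\deg\alpha_i+1$ under relabeling of the points, and equal to the iterated product for $r=0$. Consider two properties.
\begin{itemize}
\item[(K1)] On a real face, $K(\alpha',\alpha'')$ restricts to the insertion of $K(\alpha'')$ into the slot $*$ of $K(\alpha')$, where $\alpha''$ labels the interior points of the cluster.
\item[(K2)] On an interior face, the integral of $K$ along $\overline C_k$ vanishes if $k\ge3$. For the cluster $\{1,2\}$ it is $K(\{\alpha_1,\alpha_2\},\alpha_3,\dots)$, for a fixed bilinear operation $\{\cdot,\cdot\}$ on $H$.
\end{itemize}
Put $U_r(\alpha)=\sum_m\pm\int_{\overline C_{r,m}}K(\alpha)$. If (K1) and (K2) hold for $\alpha$, then Stokes' formula for $K(\alpha)$ is the equation, evaluated on $\alpha$, for $U$ to be an $L_\infty$ morphism from $(H,\pm\{\cdot,\cdot\})$ to $C^*(A)(1)$. The real faces give the Hochschild differential and the Gerstenhaber brackets, and the interior faces give the bracket of the source. This is the argument of \cite[\S6.4]{Kont}. Its signs, worked out in \cite{AMM}, depend only on the orientations of the faces and the degrees of the forms.

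We also need Kontsevich's vanishing theorem \cite[\S6.6]{Kont}: for invertible regular functions $f_1,\dots,f_{2n}$ on a smooth complex variety $X$ of dimension $n\ge1$,
\begin{equation}\label{vanishing}
\int_Xd\arg f_1\wedge\dots\wedge d\arg f_{2n}=0.
\end{equation}

For tuples in $\ft$ the forms are known. Let $2\pi\,\theta(z;a,b)$ be the differential of the hyperbolic angle at $z$ from the geodesic toward $a$ to the geodesic toward $b$. For an interior point $z_i$ and any other point $z_j$, set $\varphi_{ij}=\theta(z_i;\infty,z_j)$. Set also $\varphi_{ii}=\varphi_{i\infty}=0$. On a tensor product with one factor for each point, let
\[
\Delta_{ij}=\sum_k\frac{\partial}{\partial y_k^{(i)}}\frac{\partial}{\partial x_k^{(j)}},
\]
the superscripts indicating factors. Then
\begin{equation}\label{K}
K(\alpha)(a_1,\dots,a_m)=\mu\exp\Big(\sum_{i,j}\varphi_{ij}\Delta_{ij}\Big)(\alpha_1\otimes\dots\otimes\alpha_r\otimes a_1\otimes\dots\otimes a_m),
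\end{equation}
where $\mu$ multiplies the factors and sets $y=0$. In such formulas the $x_k$ and the one-forms are odd, and forms are collected on the left.

These are the integrands of the graded formality theorem \cite{CF}. They satisfy (K1) and (K2), with $\{\cdot,\cdot\}$ the Schouten bracket up to the usual sign. All the operators that occur have even weight, so inserting them produces no Koszul signs. Hence (K1) also holds when $A$ is regarded as ungraded. This is the mechanism behind Wong's theorem for even $N$.

\subsection{A branch point for $\omega$}

Now let $N$ be odd, and label one more interior point $p$ by $\omega$. The coordinate
\[
Z=\sqrt{\frac{z-p}{z-\bar p}}
\]
identifies the unit disc with the double cover of the half-plane branched at $p$. Lift the real points to the upper semicircle, put $Z_\infty=-1$, and choose lifts of the other interior points. Measuring angles in the disc, define
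\[
\psi_{ij}=\theta(Z_i;-Z_j,Z_j)\quad(j\ne i),\qquad\psi_{ii}=\theta(Z_i;0,1)+\theta(Z_i;0,-1).
\]
Here $i$ runs over the interior points other than $p$, and $j$ over these, the real points, and $\infty$. For $\alpha_i\in\ft$, set
\[
L(\alpha)(a_1,\dots,a_m,a_\infty)=\epsilon\mu\exp\Big(\sum_{i,j}\psi_{ij}\Delta_{ij}\Big)(\alpha_1\otimes\dots\otimes\alpha_r\otimes a_1\otimes\dots\otimes a_m\otimes a_\infty),
\]
where $\epsilon$ takes the constant term. This vanishes unless the total weight of the $a_j$ is even.

Changing the lift of an interior point $i$ changes the signs of $\psi_{ij}$ and $\psi_{ji}$ for $j\neq i$ and fixes $\psi_{ii}$. The effect on $L$ is that of the substitution $(x,y)\mapsto(-x,-y)$ in $\alpha_i$, which is trivial. So $L(\alpha)$ is a well-defined closed form.

Locally, the $\psi_{ij}$ are pulled back from the compactified space of configurations $(0,\pm Z_j)$ in the disc, where angle forms are smooth. The map to that space is smooth in the standard charts of $\overline C_{r+1,m}$, once the size of each interior cluster containing $p$ is replaced by its square root. Hence Stokes' formula applies.

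Write $\langle a\rangle$ for the coefficient of $\omega$ in $a\in A$. The pairing $\langle ab\rangle$ is perfect, so we can define $K(\omega,\alpha)$ by
\begin{equation}\label{Komega}
\big\langle K(\omega,\alpha)(a_1,\dots,a_m)\,a_\infty\big\rangle=L(\alpha)(a_1,\dots,a_m,a_\infty).
\end{equation}
It has the required form degree and symmetry, and it takes values in cochains of odd weight.

\begin{prop}\label{faces}
The forms $K(\omega,\alpha)$ satisfy \emph{(K1)} and \emph{(K2)}, with $\{\omega,\alpha_i\}=\pm\tr(\alpha_i)\omega$.
\end{prop}

\begin{proof}
\emph{A real face whose cluster does not contain $p$.} Lift the cluster near $Z_*$. If $i$ is in the cluster, then $\psi_{ij}$ restricts to $\varphi_{ij}$ for $j$ in the cluster, including $j=i$, and to zero otherwise. The reason is that all points away from $Z_*$ are seen from $Z_i$ in the same limiting direction. If $i$ is outside the cluster and $j$ is inside, then $\psi_{ij}$ restricts to $\psi_{i*}$. The Leibniz rule now gives (K1), with no sign because the inserted operator has even weight.

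\emph{A real face whose cluster contains $p$.} Write $a_<$, $a_=$, $a_>$ for the strings of arguments to the left of, inside, and to the right of the cluster. Let $w$ be the total weight of $a_<$. Seen from $p$, the points outside the cluster tend to $\infty$. Lift all of them near $-1$. This changes the lifts of the points carrying $a_<$, and so multiplies $L$ by $(-1)^w$. Moving $a_<$ to the right end of the tensor product gives a second factor $(-1)^w$, since the total weight of the $a_j$ is even. These signs cancel.

Count $\infty$ among the outside points. On the face, $\psi_{ij}$ restricts to $\psi_{i\infty}$ if only $j$ is outside, to zero if only $i$ is outside, and to
\[
\theta(z_i;*,z_j)=\varphi_{ij}-\varphi_{i*}
\]
if $i\ne j$ are both outside. For $i$ outside, the first summand of $\psi_{ii}$ restricts to zero and the second to $-\varphi_{i*}$. So the expression $\varphi_{ij}-\varphi_{i*}$ is correct for $j=i$ as well. Let $K'$ be given by \eqref{K} with these forms in place of $\varphi_{ij}$, and put $F=K(\omega,\alpha'')(a_=)$. Up to the Koszul sign for reordering the labels, $L$ restricts to
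\begin{equation}\label{rotated}
L(\alpha'')\big(a_=,K'(\alpha')(a_>,a_\infty,a_<)\big)=\big\langle F\cdot K'(\alpha')(a_>,a_\infty,a_<)\big\rangle.
\end{equation}

Property (K1) asks instead for $\langle K(\alpha')(a_<,F,a_>)\,a_\infty\rangle$. Since $\langle\partial a/\partial x_k\rangle=0$, this expression is unchanged if we subtract $\sum_i\varphi_{i*}\sum_j\Delta_{ij}$ from the exponent. Here $j$ runs over all tensor factors, including $i$ itself and those carrying $F$ and $a_\infty$. The subtraction removes all derivatives of $F$ and leaves the exponent of $K'$. Next move $a_<$ past $F$, $a_>$ and $a_\infty$. Because $N$ is odd, these four have odd total weight in every nonzero term, so no sign appears. Finally, $F$ passes the even operators in $K'$ without sign. We obtain \eqref{rotated}, the interchange of the two differential forms accounting for the reordering of the labels.

\emph{An interior face whose cluster does not contain $p$.} Lift the cluster to one sheet. For $i\ne j$ in the cluster, $\psi_{ij}$ restricts to $\frac1{2\pi}d\arg(z_j-z_i)$ plus a form on the base that is independent of $i$ and $j$. The form $\psi_{ii}$ restricts to the corresponding form of the merged point. So the exponent restricts to the exponent for the merged configuration, plus
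\[
\sum_{i\ne j\text{ in the cluster}}\Big(\frac1{2\pi}d\arg(z_j-z_i)+\beta\Big)\Delta_{ij}
\]
for a single one-form $\beta$ on the base. For $k\ge3$ points the fiber integral vanishes by \eqref{vanishing}, after integrating out the rotations. For $k=2$ it produces the operator $\Delta_{12}+\Delta_{21}$, exactly as for \eqref{K}. The term containing $\beta$ drops out because this operator has square zero.

\emph{An interior face on which $n\ge1$ points collide with $p$.} If exactly one of $i,j$ is in the cluster, the angle defining $\psi_{ij}$ tends to $0$ or $\pi$, so $\psi_{ij}$ restricts to zero. Inside the cluster the restrictions are
\[
\psi_{ij}=\frac1{2\pi}d\arg\frac{Z_j-Z_i}{Z_j+Z_i},\qquad\psi_{ii}=-\frac1\pi d\arg Z_i.
\]
Thus $L$ restricts to the product of a scalar form on the fiber and the form $L$ of the remaining points. For $n=1$ the fiber integral is $\pm\tr(\alpha_i)$. For $n\ge2$, the coordinates $\arg Z_1$ and $Z_i/Z_1$ identify a finite cover of the open fiber with $S^1\times X$, where $X$ is a smooth complex variety of dimension $n-1$. Each displayed form is a linear combination of $d\arg Z_1$ and forms $d\arg f$ with $f$ invertible on $X$. The integral vanishes by \eqref{vanishing}.
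\end{proof}

\begin{thm}\label{flat}
Over $\mathbb R$, the dg Lie algebra $\fg^\flat$ is formal for every $N$.
\end{thm}

\begin{proof}
On tuples containing at most one $\omega$, define $U$ by integrating \eqref{K} and \eqref{Komega}. The $L_\infty$ equations for these tuples hold by the Stokes argument. On all other tuples set $U=0$. Every term of the remaining equations then vanishes, because odd-weight cochains commute in $\fg^\flat$. Up to signs, $U_1$ is the HKR map on $\ft$ and sends $\omega$ to $\omega$. So $U_1$ induces a bijection onto cohomology, and by the equation of arity two it identifies $\pm\{\cdot,\cdot\}$ with the induced Lie bracket.
\end{proof}

\subsection{Adapted models}

An \emph{adapted model} consists of a $GL(V)$-invariant minimal $L_\infty$ structure $l$ on $H$ and an equivariant $L_\infty$ morphism $f:(H,l)\to\fg$ inducing the identity on cohomology, such that every $l_k$ with $k\ge3$ vanishes on tuples containing at most one $\omega$. For even $N$, this means that all higher brackets vanish.

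\begin{cor}\label{adapted}
Adapted models exist over every field of characteristic $0$. For odd $N$, every adapted model has $l_k=0$ for $3\le k\le N+1$, and its bracket $l_{N+2}$ is an invariant cocycle in $E^N$, extended by zero.
\end{cor}

\begin{proof}
It suffices to construct a model over $\mathbb Q$. Transfer along an equivariant contraction gives an equivariant pair $(l,f)$. For a multilinear map $c$ on $H$, let $c^\flat$ agree with $c$ on tuples containing at most one $\omega$ and vanish on the others. Equivariant maps preserve the parity of the weight. It follows that $f^\flat:(H,l^\flat)\to\fg^\flat$ is an $L_\infty$ quasi-isomorphism, and that $\flat$ commutes with $\dCE$ on invariant cochains.

Suppose $l_k^\flat=0$ for $3\le k<n$. By Theorem \ref{flat} and Lemma \ref{obstruction}, $l_n^\flat=\dCE X$ for a real cochain $X$. Apply to $X$ a $\mathbb Q$-linear retraction $\mathbb R\to\mathbb Q$, then the projection onto invariants, and then $\flat$. Thus we may assume that $X=X^\flat$ is rational and invariant. Conjugation by $\exp(\pm X)$ removes $l_n^\flat$. These changes stabilize in each arity as $n$ grows, and their limit is an adapted model. The last assertion follows from Lemmas \ref{hook} and \ref{obstruction}.
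\end{proof}

\section{Clifford algebras and the failure of formality}\label{clifford}

We begin with the dual numbers. The computation is a form of the Massey product in \cite[\S6]{Wong}.

\begin{lem}\label{dual}
Let $N=1$, and let $l$ be any minimal model of $\fg$ on $\fh$ with $l_2=[\cdot,\cdot]$. Then $\tau_i(l_3)\ne0$ for all $i\ge1$, and $\tau_2(l_3)=\tau_3(l_3)=\cdots$.
\end{lem}

\begin{proof}
The normalized $m$-cochains of $\kk[x]/(x^2)$ have a basis $a_m,b_m$, sending $x^{\otimes m}$ to $1$ and to $x$ respectively, and $\omega=b_0$. For odd $m$,
\[
da_m=\pm2b_{m+1},\qquad[a_m,\omega]=\pm a_{m-1},\qquad[b_m,\omega]=\pm b_{m-1}.
\]
These three expressions vanish for even $m$, and $db_m=0$ for all $m$. Up to sign, $a_{2i}$ represents $y^{2i}$ and $b_{2i+1}$ represents $\xi_i$. Take the homotopy $h$ with $hb_{2i}=\pm\frac12a_{2i-1}$ for $i\ge1$ that is zero on the other basis elements. In the transferred ternary bracket, the term containing $[\omega,\omega]$ is zero, and the other two terms are equal because $\omega$ has odd degree. Its value on $(\omega,\omega,\xi_i)$ is therefore
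\[
\pm2\,[h[b_{2i+1},\omega],\omega]=\pm a_{2i-2}.
\]

Any other $l_3$ differs from this one by an automorphism of $\fh$ and a coboundary. An automorphism preserves the one-dimensional components of degree $\ge0$. In degree $-1$ it preserves the central line $\kk1$ and the line $\kk\omega=[\fh^0,\fh^{-1}]$. By Lemma \ref{test}, all $\tau_i(l_3)$ are nonzero.

Finally, $[\xi_1,\xi_i]=-(2i-2)\xi_{i+1}$ and $[\xi_1,y^{2i-2}]=-(2i-2)y^{2i}$, while $\xi_i$ commutes with $\fh^{-1}$. The cocycle equation on $(\omega,\omega,\xi_1,\xi_i)$ therefore gives $\tau_{i+1}(l_3)=\tau_i(l_3)$ for $i\ge2$.
\end{proof}

Return to arbitrary $N$. Let $1\le d\le N$, and consider
\[
q=\lambda_1y_1^2+\dots+\lambda_{N-d}y_{N-d}^2\in H^1,\qquad\lambda_j\ne0.
\]
Its radical $V'$ is spanned by the last $d$ basis vectors. The HKR cocycle of $q$ takes the value $\varepsilon q(v)$ on $(v,v)$ for $v\in V$, where the sign $\varepsilon$ depends only on conventions.

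\begin{prop}\label{twist}
Let $(l,f)$ be an adapted model. If $N$ is even, then $C^*(\Cl(V,\varepsilon q))(1)$ is formal. If $N$ is odd, it has a minimal model $l'$ on the Lie algebra $\fh(V')$ with $l'_k=0$ for $3\le k\le d+1$ and
\[
\tau_i(l'_{d+2})=\pm\lambda_1\cdots\lambda_{N-d}\,\tau_i(l_{N+2}),
\]
the sign being independent of $i$.
\end{prop}

\begin{proof}
Since the model is adapted, $q$ is a Maurer--Cartan element. Twist $l$ and $f$ by $q$, so that
\[
l_k^q=\sum_{m\ge0}\pm\frac1{m!}\,l_{m+k}(q,\dots,q,-,\dots,-),
\]
and similarly for $f^q$. All such sums are finite on given arguments, because $q$ has weight $-2$ and only finitely many weights occur in each degree. The target of $f^q$ is $\fg$ twisted by $\sum_{m\ge1}\pm\frac1{m!}f_m(q,\dots,q)$. This is the normalized Hochschild complex of a new unital associative product $\star$ on $\Ext V$. The weight filtration is finite in each degree and $f_1^q$ has associated graded map $f_1$, so $f^q$ is a quasi-isomorphism.

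For $v\in V$, weight considerations give $v\star v=f_1(q)(v,v)$. Coboundaries of weight $-2$ vanish on $(v,v)$, so $v\star v=\varepsilon q(v)$. As $\star$ differs from the exterior product by terms of lower weight, $V$ generates the new algebra. Comparing dimensions gives $(\Ext V,\star)\cong\Cl(V,\varepsilon q)$.

By adaptedness, $l_1^q=\pm[q,\cdot]$. Moreover $l_2^q=l_2$, because the only possible correction is on $(\omega,\omega)$ and has degree $-2$. The differential $[q,\cdot]$ kills $\omega$ and acts on $\ft$ as the Koszul differential $2\sum\lambda_jy_j\,\partial/\partial x_j$. Hence $H$ contracts onto its subalgebra $H'$, where $H'=\ft(V')$ for even $N$ and $H'=\fh(V')$ for odd $N$. The projection $\mathrm{pr}$ fixes $\omega$, and on $\ft$ it sets $x_j=y_j=0$ for $j\le N-d$. The homotopy vanishes on $H'$. For even $N$ there are no higher brackets, and the inclusion of $H'$ proves formality.

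For odd $N$, let $l'$ be the transferred structure. Adaptedness and Lemma \ref{hook} for $GL(V')$ show that $l_k^q$ vanishes on $H'$ for $3\le k\le d+1$. Consider a tree in the transfer formula with at most $d+2$ leaves and more than one vertex. It has a vertex of arity at most $d+1$ whose inputs are all leaves and whose output is fed to the homotopy. That output is zero or lies in $H'$, so the tree contributes nothing. Thus $l'_k=\mathrm{pr}\circ l_k^q$ for $k\le d+2$.

It remains to expand $l_{d+2}^q$ in the definition of $\tau_i(l'_{d+2})$. By invariance under the diagonal torus, the only contributing terms are those in which each $y_j^2$ with $j\le N-d$ is inserted exactly once. This gives the stated formula.
\end{proof}

\begin{cor}\label{nonzero}
For odd $N$, every adapted model satisfies $\tau_i(l_{N+2})\ne0$ for all $i\ge1$, and $\tau_2(l_{N+2})=\tau_3(l_{N+2})=\cdots$.
\end{cor}

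\begin{proof}
We may assume that $\kk$ is algebraically closed. Take $d=1$. Since $N-1$ is even, $x_1,\dots,x_{N-1}$ generate a matrix algebra $M$ in $\Cl(V,\varepsilon q)$. The product $x_1\cdots x_N$ is central and has square zero. Hence
\[
\Cl(V,\varepsilon q)\cong M\otimes\kk[x]/(x^2).
\]
Extend a cochain $c$ of $\kk[x]/(x^2)$ to this algebra by
\[
(m_1\otimes a_1,\dots,m_k\otimes a_k)\longmapsto m_1\cdots m_k\otimes c(a_1,\dots,a_k).
\]
This cotrace map is a quasi-isomorphism \cite[\S1.5]{Loday}. It preserves insertions and the multiplication cochain, so it is a map of dg Lie algebras. The model $l'$ of Proposition \ref{twist} is therefore a minimal model for the dual numbers, and Lemma \ref{dual} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
If $d=0$, the Clifford algebra is separable, and its center is a quasi-isomorphic abelian dg Lie subalgebra of the shifted Hochschild complex. If $d\ge1$, diagonalize the form and apply Proposition \ref{twist}. For even $N$ it gives formality. For odd $N$ it gives formality through arity $d+1$, and $\tau_1(l'_{d+2})\ne0$ by Corollary \ref{nonzero}. Lemmas \ref{test} and \ref{obstruction} then exclude formality through arity $d+2$. Theorem \ref{A} is the case $q=0$.
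\end{proof}

\begin{rem}
The conjecture itself does not require the integrals of \S\ref{module}. If $\fg$ were formal for an odd $N$, the induction in Corollary \ref{adapted}, applied over $\kk$ to $l$ in place of $l^\flat$, would produce an adapted model with no higher brackets. This contradicts Corollary \ref{nonzero}. The integrals serve to show that nothing obstructs formality before arity $N+2$.
\end{rem}

\section{The bracket of arity $N+2$}\label{bracket}

Throughout this section $N$ is odd. We show that $\Theta$ is a cocycle, and that an invariant cocycle is determined by the numbers $\tau_i$.

\subsection{A cocycle from polar parts}

\begin{prop}\label{cocycle}
The cochain $\Theta\in E^N$ is a cocycle of degree $-N$, and $\tau_i(\Theta)=\pm2^N$ with a sign independent of $i\ge1$.
\end{prop}

\begin{proof}
The element $S$ has Lie degree $-N-2$, which gives the degree of $\Theta$. Let $M_i$ be the image of $P_i$ on Laurent polyvector fields of even weight, so that $S\in M_0$ and $M_N=\ft$. Bracketing with $\ft$ preserves regularity in each $y_j$. So $M_i$ and $M_{i-1}\oplus M_i$ are naturally subquotient $\ft$-modules, and there are extensions
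\[
0\longrightarrow M_i\longrightarrow M_{i-1}\oplus M_i\longrightarrow M_{i-1}\longrightarrow0.
\]
The $i$th extension has the one-cocycle $\alpha\mapsto P_i[\,\cdot\,,\alpha]$, and \eqref{Theta} is the cup product of these $N$ cocycles evaluated on $S$. Thus $\Theta$ is a cocycle provided $\omega\otimes\omega\mapsto S$ is a map of $\ft$-modules into $M_0$.

Let $\delta=x_1\cdots x_N/(y_1\cdots y_N)$, and work modulo the kernel of $P_0$. Then $x_j\delta=y_j\delta=0$. Among the products of a variable with a first derivative of $\delta$, the only nonzero ones are
\[
x_k\,\partial\delta/\partial x_k=\delta,\qquad y_k\,\partial\delta/\partial y_k=-\delta.
\]
Since $\alpha\in\ft$ has no linear terms, it follows that $[\alpha,\delta]=2\tr(\alpha)\delta$. Apply the derivation $\Delta$ and use $\tr(\Delta\alpha)=0$. The result is $[\alpha,S]=2\tr(\alpha)S$, as required.

Now evaluate \eqref{Theta} on $(y_1^2,\dots,y_{N-1}^2,\xi_i)$. Only the $j$th argument can remove the pole in $y_j$, so only the identity permutation contributes. The bracket with $y_j^2$ is $\pm2y_j\,\partial/\partial x_j$. The first $N-1$ steps therefore turn $S$ into $\pm2^{N-1}y_N^{-2}$, and $[y_N^{-2},\xi_i]=-2y_N^{2i-2}$.
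\end{proof}

\subsection{Rigidity of invariant cocycles}

Let $c\in E^N$ be an invariant cocycle of degree $-N$. We omit its two arguments $\omega$ from the notation. Comparing degree and weight shows that arguments of total $x$-degree $t$ give a value of $x$-degree $t-1$. So the first component of $c$ is
\[
c(\xi,W_1,\dots,W_n)\in\kk[y],\qquad n=N-1,
\]
where $\xi$ has $x$-degree one and the $W_j$ are even polynomials in $y$. We identify $\xi$ with the vector field by which it acts on $\kk[y]$, and write $\partial_k=\partial/\partial y_k$. These vector fields have odd polynomial coefficients, and $\tr(\xi)$ is minus the divergence at the origin.

\begin{lem}\label{first}
If $\tau_i(c)=0$ for all $i\ge1$, then the first component of $c$ vanishes.
\end{lem}

\begin{proof}
For $N=1$, the $\tau_i$ record all values of the first component, as $c(xy)=0$ for degree reasons. Assume $N\ge3$, and put $u=y_N$. Let $\gamma(\xi,W_1,\dots,W_n)$ be the value of the first component at the point $o=(0,\dots,0,1)$. By invariance, it suffices to prove $\gamma=0$.

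\emph{Step 1: the shape of $\gamma$.} For covectors $p_0,\dots,p_n$ and vectors $v,y$, consider
\[
c(p_0^{m_0}\partial_v,p_1^{m_1},\dots,p_n^{m_n})(y).
\]
This polynomial transforms under $GL(V)$ like $\det(p_0,\dots,p_n)^2$. By the first fundamental theorem for $SL(V)$ \cite{Weyl}, the invariants of $N$ covectors and two vectors are generated by this determinant and the pairings, since $N>2$. By homogeneity, the polynomial is therefore a unique linear combination of the expressions
\[
\det(p_0,\dots,p_n)^2\,p_j(v)\prod_{k=0}^np_k(y)^{m_k-2-\delta_{jk}},\qquad0\le j\le n,
\]
in which all exponents are nonnegative.

Let $D=\det(\partial_k^{(j)})$ act on $\kk[y]^{\otimes N}$, the factors being numbered $0,\dots,n$. Powers of linear forms span $\kk[y]$, so we obtain unique $N$-linear forms $\Phi_j$ in polynomials of $u$ such that
\begin{equation}\label{shape}
\gamma(W_0\partial_v,W_1,\dots,W_n)=\sum_{j=0}^n\Phi_j\Big(\partial_v^{(j)}D^2(W_0\otimes\dots\otimes W_n)\big|_{y_1=\dots=y_n=0}\Big).
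\end{equation}
The arguments of $\Phi_0$ are even polynomials. For $j\ge1$, those of $\Phi_j$ are odd in the slots $0$ and $j$ and even elsewhere. Since $\gamma$ is symmetric in $W_1,\dots,W_n$, the form $\Phi_0$ is symmetric in its last $n$ slots, and $\Phi_1,\dots,\Phi_n$ differ by permutations of slots.

Taking $W_0\partial_v=u^{2i+1}\partial_N$ and $W_j=y_j^2/2$ in \eqref{shape}, the hypothesis becomes
\begin{equation}\label{base}
\Phi_0(\,\cdot\,,1,\dots,1)=0.
\end{equation}
Fix even polynomials $a_2,\dots,a_n$, and put $\phi_j=\Phi_j(\cdot,\cdot,a_2,\dots,a_n)$ for $j=0,1$. We will prove
\begin{equation}\label{claim}
\phi_0(\,\cdot\,,1)=0\quad\Longrightarrow\quad\phi_0=\phi_1=0.
\end{equation}
By the symmetry of $\Phi_0$, this allows us to replace the entries $1$ in \eqref{base} by arbitrary even polynomials, one at a time. The last replacement gives $\Phi_0=\Phi_1=0$, and hence $\gamma=0$.

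\emph{Step 2: the cocycle equations.} Fix $W_j=a_j(u)y_j^2/2$ for $j\ge2$, and suppress these arguments. Put $e_j=y_1^j/j!$ and
\[
\gamma_j(g,a)=\gamma\big(g(u)e_j\partial_1,\;a(u)e_{3-j}\big),\qquad0\le j\le3.
\]
For $2\le j\le n$, both derivatives $\partial_j$ in $D^2$ must act on $W_j$. So $D^2$ reduces to $(\partial_1\otimes\partial_N-\partial_N\otimes\partial_1)^2$ on the first two factors, and \eqref{shape} gives
\begin{align*}
\gamma_0(g,a)&=\phi_1(g'',a),&\gamma_1(g,a)&=\phi_0(g'',a)-2\phi_1(g',a'),\\
\gamma_2(g,a)&=\phi_1(g,a'')-2\phi_0(g',a'),&\gamma_3(g,a)&=\phi_0(g,a'').
\end{align*}

Suppose that $\xi$ and $\eta$ are multiples of $\partial_1$ that have trace zero and vanish at $o$, and that $o$ is a critical point of $W$. Evaluate the cocycle equation on $(\xi,\eta,W,W_2,\dots,W_n)$ at $o$. Every bracket of an argument with a value of $c$ vanishes there, leaving
\[
\gamma([\xi,\eta],W)+\gamma(\eta,\xi W)=\gamma(\xi,\eta W).
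\]
Write
\[
R=\kk[u^2],\qquad g_0=u^3-u,\qquad\fm=g_0R,\qquad\fb=u\fm.
\]
Thus $\fm$ consists of the odd polynomials vanishing at $1$, and $\fb$ of the even polynomials vanishing at $0$ and $1$. Note that $R=\kk\oplus\fm'$, where $\fm'=\{g':g\in\fm\}$.

Take $\xi=g\partial_1$ with $g\in\fm$, together with $\eta=he_j\partial_1$ and $W=ae_{4-j}$. With the convention $\gamma_{-1}=\gamma_4=0$, we get
\begin{equation}\label{Ej}
\gamma_{j-1}(gh,a)+\gamma_j(h,ga)=\binom3j\gamma_0(g,ha).
\end{equation}
We use this in the following cases, in each of which the conditions on $\eta$ and $W$ hold:
\[
\begin{array}{c|cccc}
j&0&1&2&4\\\hline
h&h\in\fm&h\in u^2R&h\in uR&h\in uR\\
a&a\in R&a\in uR&a=1&a'\in\fm
\end{array}
\]

\emph{Step 3: $\gamma_0(g,a)$ depends only on $ga$ for $g\in\fm$.} Define a linear form $\rho$ on $\fb$ by $\rho(g_0a)=\gamma_0(g_0,a)$ for odd $a$. For $w\in R$, the case $j=0$ says that $\gamma_0(g_0w,a)-\rho(g_0wa)$ vanishes when $a(1)=0$. Hence
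\[
\gamma_0(g_0w,a)=\rho(g_0wa)+\nu(w)a(1)
\]
for a linear form $\nu$ on $R$ with $\nu(1)=0$. The case $j=1$ becomes
\[
\gamma_1(h,g_0wa)-2\rho(hg_0wa)=\big(3\nu(w)h(1)-\nu(wh)\big)a(1).
\]
The left side is unchanged when $(w,a)$ is replaced by $(1,wa)$. Therefore
\[
\nu(wh)=3\nu(w)h(1)+\nu(h)w(1).
\]
For $w,h\in u^2R$, symmetry in $w$ and $h$ gives $\nu(w)=\nu(u^2)w(1)$. The equation then gives $\nu(u^2)=4\nu(u^2)$, so $\nu=0$. We conclude that
\[
\phi_1(g'',a)=\rho(ga),\qquad\gamma_1(h,b)=2\rho(hb)
\]
for $g\in\fm$, $a\in uR$, $h\in u^2R$ and $b\in\fb$. Taking $h=g'-g'(0)$ and expanding $\gamma_1$ yields
\begin{equation}\label{key}
\phi_0(g''',b)=2\rho\big((gb)'\big)-2g'(0)\rho(b),\qquad g\in\fm,\ b\in\fb.
\end{equation}

\emph{Step 4: proof of \eqref{claim}.} The case $j=4$ of \eqref{Ej} says $\phi_0(\fb,\fm')=0$. Together with $\phi_0(\cdot,1)=0$, this gives $\phi_0(\fb,R)=0$.

Let $G=u(1-u^4)^4$. Both $G$ and $u^4G$ lie in $\fm$ and have third derivative in $\fb$. So \eqref{key} gives
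\[
\rho\big((Gb)'\big)=\rho(b),\qquad\rho\big((u^4Gb)'\big)=0\qquad(b\in\fb).
\]
Replacing $b$ by $u^4b$ in the first identity shows that $\rho$ factors through $\fb/u^4\fb\cong u^2R/u^6R$. On this quotient, $b\mapsto(Gb)'$ sends $u^2$ to $3u^2$ and $u^4$ to $5u^4$. It does not have the eigenvalue $1$, so the first identity forces $\rho=0$.

Every odd polynomial is $g''$ for some $g\in\fm$, and hence $\phi_1=0$. The case $j=2$ of \eqref{Ej} now reads $\phi_0(h',g')=0$, that is, $\phi_0(R,\fm')=0$. Since $R=\kk\oplus\fm'$, we obtain $\phi_0=0$.
\end{proof}

\begin{prop}\label{rigid}
An invariant cocycle $c\in E^N$ of degree $-N$ with $\tau_i(c)=0$ for all $i\ge1$ is zero.
\end{prop}

\begin{proof}
Suppose $c\ne0$. Let $t$ be the least total $x$-degree of a tuple on which $c$ is nonzero. By Lemma \ref{first}, $t\ge2$. Let $s$ be the least $y$-degree occurring in the values on such tuples, and let $c_0$ be the component of $c$ with these two degrees. It is invariant, and its values have positive $x$-degree $t-1$.

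Consider the component of $\dCE c=0$ with arguments of total $x$-degree $t$ and values of $y$-degree $s+1$. By the minimality of $t$, only the brackets of a polynomial $W(y)$ with a value of $c$ contribute. By the minimality of $s$, only quadratic $W$ contribute. Thus $d_0c_0=0$, where $d_0$ is the part of $\dCE$ that brackets an argument in $\Sym^2V^\vee$ with the value.

Fix the arguments that lie in the span of the other monomials of $\ft$. As a function of its arguments in $\Sym^2V^\vee$, a cochain is symmetric. It can therefore be viewed as an element of $\kk[B,y]\otimes\Ext V$, where $B$ is a generic symmetric matrix. Up to nonzero factors, $d_0$ is the Koszul differential
\[
\sum_k(By)_k\frac{\partial}{\partial x_k}.
\]
The variety $By=0$ has codimension $N$, since $B\mapsto By$ is surjective for $y\ne0$. Hence the $(By)_k$ form a regular sequence, and the Koszul complex is exact in positive $x$-degree. The same holds for its direct summand with values in $\ft$.

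It follows that $c_0=d_0b$ for some $b\in E^{N-1}$. Projecting onto invariants gives $c_0=d_0\bar b$. But $\bar b=0$ by Lemma \ref{hook}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Start with an adapted model. By Corollary \ref{adapted}, it has all the required properties except possibly $l_{N+2}=\overline\Theta$. We may transport it along any automorphism of the graded Lie algebra $\fh$ that commutes with $GL(V)$.

Scaling $\fh^k$ by $a^k$ multiplies $l_{N+2}$ by $a^{-N}$, and scaling $\omega$ by $b$ multiplies it by $b^{-2}$. As $N$ is odd, we can in this way multiply $l_{N+2}$ by any element of $\kk^\times$. We may also scale $1\in\ft$ while fixing $\omega$ and all other monomials, because $1$ is central and no bracket has a constant term. This rescales $\tau_1$ and preserves the other $\tau_i$.

By Corollary \ref{nonzero} and Proposition \ref{cocycle}, we can therefore arrange that $\tau_i(l_{N+2})=\tau_i(\Theta)$ for all $i\ge1$. By \S\ref{invariant} and Lemma \ref{test}, $\overline\Theta$ is an invariant cocycle with $\tau_i(\overline\Theta)=\tau_i(\Theta)$. Proposition \ref{rigid}, applied to the difference, gives $l_{N+2}=\overline\Theta$.
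\end{proof}

\begin{rem}
Assign $x$-degree $N$ to $\omega$. Then an invariant bracket $l_k$ lowers the total $x$-degree by $2k-3$. For $N=1$ every argument has $x$-degree at most one, so $l_k=0$ for $k\ge4$. In this case Theorem \ref{B} describes the entire minimal model.
\end{rem}

\end{document}
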